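# Ambiguous Communication in Games: A Characterization and a Folk Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender communicates ambiguously with several receivers, who then play a game. The receivers are ambiguity averse and dynamically consistent. For every finite game, I characterize the outcomes that can be implemented for some smooth ambiguity attitudes. Under constant ambiguity aversion I also characterize the payoffs. As aversion grows, the attainable outcomes and payoffs converge, at a sharp rate, to a polytope computable in polynomial time. If the sender can add gifts that do not depend on behavior and have vanishing expected cost, the minmax folk theorem holds in the one-shot game. Without gifts, ambiguous advice sustains a cartel in a static Cournot market, and ambiguous mechanisms approach first-best bilateral trade.

## 1 Introduction

> *"People of the same trade seldom meet together, even for merriment and diversion, but the conversation ends in a conspiracy against the public, or in some contrivance to raise prices."*
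>
> Adam Smith, The Wealth of Nations, Book I, Chapter X.

This paper asks what a sender can make interacting receivers do by communicating with them ambiguously. Without ambiguity, she can implement exactly the Bayes correlated equilibria (Aumann, 1974; Bergemann and Morris, 2016). Cheng, Klibanoff, Mukerji and Renou (2026; CKMR henceforth) allow her to leave it uncertain which experiment generates her messages. They show that this can help her against one ambiguity-averse receiver, even if he is dynamically consistent and free to randomize. Their conditions for a gain rest on splitting an obedient experiment into a better and a worse one. I keep their model and allow any number of receivers with arbitrary payoffs.

How far can ambiguity take the sender? With several receivers, it takes her well beyond splittings of obedient experiments. Each receiver attends to the experiments that are bad for him, so different receivers can obey for different reasons. One round of messages can then do the work of the player-specific punishments of a repeated game. I prove three theorems. Each holds in every finite game, with no genericity or dimensionality assumption.

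Theorem 1 characterizes the outcomes that are implementable for some ambiguity attitudes. An outcome is implementable if and only if it begins a sequence of experiments in which each receiver's record lows can be mixed into an experiment that he would obey.

Theorem 2 takes the receivers' relative ambiguity aversion as given and characterizes outcomes and payoffs jointly. Each receiver must have an experiment that he would obey and in which he loses the most. The attainable set converges to an explicit polytope at rate $(\log t)/t$, where $t$ is the level of aversion. In the limit, the sender's problem is a linear program.

Theorem 3 is a folk theorem. Suppose the sender can attach gifts that are independent of what anyone does and have negligible expected cost. Such gifts would not change the behavior of ambiguity-neutral receivers. With sufficiently averse receivers, the only remaining constraints are a form of rationalizability and minmax individual rationality. Proposition 1 gives a condition under which the gifts are unnecessary.

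The methods extend to private information. There, ambiguous mechanisms approach first-best gains from bilateral trade with a balanced budget and voluntary participation (Corollary 3). This holds for the traders' own ambiguity-averse evaluations, and even though they may hedge.

The closest work besides CKMR is Grant and Stauber (2022), who showed that ambiguity can substitute for repetition. In complete-information games with maxmin players who may partly delegate their actions to a mediator, they approximate any distribution that Pareto dominates a coarse correlated equilibrium. Here nothing is delegated, preferences are smooth, the threat point is the minmax, and the characterizations are exact. Section 7.3 discusses other work.

## 2 An Introductory Example

Three firms simultaneously choose quantities $a_i\in\{0,\dots,6\}$, and firm $i$ earns $a_i(12-a_1-a_2-a_3)$. A trade association privately recommends quantities. It observes nothing and enforces nothing.

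A cartel producing 2 each would earn 12 per firm. Unambiguous advice cannot move the industry toward it: in every correlated equilibrium, total output is 9 with probability one (Appendix A.1). Splitting a correlated equilibrium does not help either, since every component also has total output 9.

Suppose instead that the association leaves it ambiguous which of four experiments it uses.

| Experiment | Weight | Recommendations | Expected profits |
|---|---|---|---|
| Cartel | $1-3\kappa$ | All produce 2. | 12 each |
| Experiment $i$, for $i=1,2,3$ | $\kappa$ | With probability 5/6, firm $i$ produces 2 and each rival 4. Otherwise, firm $i$ produces 4 and each rival 2. | 6 for $i$, 8 for each rival |

A firm with ambiguity attitude $\phi$ acts as if it were neutral and used different weights. These are proportional to $w_0=(1-3\kappa)\phi'(12)$ on the cartel, $w_1=\kappa\phi'(6)$ on its own experiment, and $w_2=\kappa\phi'(8)$ on each rival's.

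Producing 2 is optimal when the rivals' expected total lies in $[7,9]$. Producing 4 is optimal when it lies in $[3,5]$. The two recommendations are therefore obeyed if and only if
$$\tfrac56w_1\ge 3w_0+\tfrac13w_2\qquad\text{and}\qquad w_1\ge10w_2 .$$

Let $\phi(z)=-\Lambda^{-z/2}$ with $\Lambda\ge10$, and let $\kappa=4/\Lambda^3$. Both inequalities hold, and each firm's certainty equivalent is $12-2\log_\Lambda(5+8/\Lambda-12/\Lambda^3)$. At $\Lambda=10$ the cartel has weight $0.988$ and the certainty equivalent is about $10.47$. As $\Lambda$ grows, these tend to $1$ and $12$.

None of the four experiments is a correlated equilibrium. Firm $i$ obeys because it worries about experiment $i$, under which obedience is optimal for it. Its rivals would disobey that experiment, but they are worried about their own.

Section 3 sets out the model, and Sections 4–6 contain the main results. Section 7 offers further discussion. Proofs are in the Appendix.

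## 3 Modeling Ambiguous Communication in Games

### 3.1 The Model

There is a finite state space $\Omega$ with a full-support prior $p$. Each receiver $i\in N=\{1,\dots,n\}$ has a finite action set $A_i$, and $A=\prod_iA_i$. Payoffs are $u_i(a,\omega)$ for the receivers and $u_s(a,\omega)$ for the sender.

An *experiment* maps states to distributions over finite message profiles. An *ambiguous experiment* $\mu$ is a finite family of experiments $\sigma_\theta$ with weights $\mu_\theta>0$ summing to one. The sender commits to $\mu$. Receiver $i$ observes $\mu$ and his own message, but not $\theta$.

Let $u_i(\sigma,\tau)$ be the expected payoff under experiment $\sigma$ and a profile $\tau$ of mixed message-contingent strategies. Following Klibanoff, Marinacci and Mukerji (2005), player $i$ evaluates $(\mu,\tau)$ by
$$U_i(\mu,\tau)=\phi_i^{-1}\Big(\sum_\theta\mu_\theta\,\phi_i(u_i(\sigma_\theta,\tau))\Big),$$
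where $\phi_i:\mathbb R\to\mathbb R$ is concave, strictly increasing and differentiable. In an *equilibrium*, each $\tau_i$ maximizes $U_i$ given $\tau_{-i}$. The sender selects among equilibria. With $n=1$, this is the model of CKMR.

### 3.2 A Revelation Principle and Incentive Compatibility

Let $\Sigma=\Delta(A)^\Omega$ be the set of experiments whose messages are recommended actions, with the sup norm. The *support* of $\sigma\in\Sigma$ is $\{(\omega,a):\sigma(a|\omega)>0\}$. I omit $\tau$ when all recommendations are followed.

Let $O_i$ be the polytope of experiments that $i$ would obey if the others did:
$$\sum_{\omega,a_{-i}}p(\omega)\sigma(a_i,a_{-i}|\omega)\big[u_i(a_i,a_{-i},\omega)-u_i(b_i,a_{-i},\omega)\big]\ge0\quad\text{for all }a_i,b_i\in A_i .$$
The Bayes correlated equilibria form the nonempty set $\bigcap_iO_i$.

An ambiguous experiment on $\Sigma$ is *obedient* if following recommendations is an equilibrium. It then *implements* the *outcome* $\bar\sigma=\sum_\theta\mu_\theta\sigma_\theta$. Receiver $i$'s *effective measure* $q^i$ and *effective experiment* $e^i$ are given by
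$$q^i_\theta\propto\mu_\theta\,\phi_i'(u_i(\sigma_\theta)),\qquad e^i=\sum_\theta q^i_\theta\sigma_\theta .$$

**Lemma 1.**

1. *Every equilibrium has the same outcome and payoffs as some obedient ambiguous experiment.*
2. *$\mu$ is obedient if and only if $e^i\in O_i$ for every $i$.*
3. *Each $e^i$ has the same support as $\bar\sigma$, and $u_i(e^i)\le u_i(\bar\sigma)$.*

Parts 1 and 2 are CKMR's Proposition 1 and Lemma 1, applied to each receiver. As in their Remark 2, a receiver who updates his effective measure by Bayes' rule still wants to obey after seeing his message. Thus nothing below relies on dynamic inconsistency.

### 3.3 Simultaneous Splitting

The difficulty is that one $\mu$ must generate all the effective experiments. The next lemma lets the sender prescribe them exactly, even when the sets $O_i$ have no interior. Think of $w_{ij}(y)$ as the factor by which receiver $i$ inflates the weight of component $j$ when that component is the experiment $y$.

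**Lemma 2.** *Let $(\sigma^j)_{j\in J}$ be finitely many experiments with a common support and affine hull $H$. Let $h>0$ be no larger than any of their positive entries. Suppose the continuous functions $w_{ij}:\Sigma\to(0,\infty)$ satisfy*
$$w_{ij}(y)\le\frac{h}{2|J|}\,w_{jj}(y)\quad\text{whenever } i\ne j\text{ and }\|y-\sigma^j\|\le h. \tag{1}$$
*Then there are numbers $m_j>0$ and experiments $y^j\in H$ with $\|y^j-\sigma^j\|\le h$ such that, for every $i\in J$,*
$$\sum_jm_jw_{ij}(y^j)=1,\qquad\sum_jm_jw_{ij}(y^j)\,y^j=\sigma^i,\qquad m_iw_{ii}(y^i)\ge1-\tfrac h2 .$$

## 4 A Necessary and Sufficient Condition for Implementation

Which outcomes are consistent with ambiguous communication if nothing is known about the receivers' ambiguity attitudes? The answer can be stated using only the game.

**Definition 1.** A *ladder* for $\sigma$ is a finite sequence of experiments $\rho_0=\sigma,\rho_1,\dots,\rho_m$, called *rungs*, whose supports are contained in that of $\sigma$. Rung $k$ is a *record* for $i$ if $u_i(\rho_k)<u_i(\rho_l)$ for all $l<k$. In particular, rung 0 is a record for everyone. The ladder is *obedient* if, for each $i$, some convex combination of $i$'s records with positive weight on $\rho_0$ belongs to $O_i$.

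**Theorem 1.** *An outcome $\sigma$ is implementable for some profile $(\phi_i)_{i\in N}$ if and only if it has an obedient ladder. In that case, given any $\phi_s$ and $\varepsilon>0$, the profile and the implementing $\mu$ can be chosen so that $U_i(\mu)\ge u_i(\sigma)-\varepsilon$ for the sender and every receiver.*

A ladder with only rung 0 is obedient exactly when $\sigma$ is a Bayes correlated equilibrium. By Carathéodory's theorem, $m\le n(\dim\Sigma+1)$ always suffices, since deleting unused rungs preserves records.

For necessity, an effective experiment is a mixture of averages of $\mu$ over the receiver's worst cases. I list these averages for all receivers together, from the most to the least probable set of cases. Each average is then a record for the receiver it came from. For sufficiency, the sender makes each rung far less likely than the one before. A receiver can be made to attend to a rung if it is worse for him than every more likely one.

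**Corollary 1.**

1. *For any $\phi_s$, ambiguous communication benefits the sender for some receiver attitudes if and only if some outcome that she strictly prefers to every Bayes correlated equilibrium has an obedient ladder.*
2. *If $\sigma$ has an obedient ladder, so does every $\sigma'$ with the same support that gives every receiver strictly more.*

Part 2 places no incentive requirement on $\sigma'$. The obedience constraints have turned into lower bounds on payoffs.

## 5 Optimal Communication under Constant Ambiguity Aversion

A sender does not choose her receivers' preferences. Fix $\alpha_1,\dots,\alpha_n>0$ and let $\phi_i(z)=-e^{-t\alpha_iz}$. Let $\mathcal E_t$ be the set of pairs $(\bar\sigma,(U_i(\mu))_{i\in N})$ generated by obedient $\mu$.

Add a fictitious receiver 0 to represent the neutral view, with $O_0=\Sigma$, and put $N_0=N\cup\{0\}$. Given target payoffs $v\in\mathbb R^N$, define the *losses*
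$$\ell_i(\sigma)=\alpha_i\,(v_i-u_i(\sigma))\quad(i\in N),\qquad\ell_0(\sigma)=0 .$$

**Definition 2.** A *system* is a tuple $(v,\sigma^0,\dots,\sigma^n)$ such that
$$\sigma^i\in O_i\quad\text{and}\quad d_{ij}:=\ell_i(\sigma^i)-\ell_j(\sigma^i)\ge0\qquad\text{for all }i,j\in N_0. \tag{2}$$
It is *coherent* if both of the following hold:

- All the $\sigma^i$ have the same support.
- Whenever $d_{ij}=0$, we have $\sigma^i=\sigma^j$ and $\ell_i(\sigma^k)=\ell_j(\sigma^k)$ for all $k\in N_0$.

Condition (2) says that $\sigma^0$ delivers the targets, and that each receiver has an experiment he would obey in which his loss is nonnegative and largest. In the introductory example, with equal $\alpha_i$ and targets of 12, firm $i$ falls short by 6 in experiment $i$ and its rivals by 4.

Since $u_i(\sigma^i)\le v_i\le u_i(\sigma^0)$, the systems form a polytope $P$. Let $P^*$ be the result of imposing the following constraints on $P$, repeatedly, until nothing changes.

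- **(R1)** If some $\sigma^i(a|\omega)$ vanishes on the whole current polytope, impose $\sigma^k(a|\omega)=0$ for all $k$.
- **(R2)** If some $d_{ij}$ vanishes on the whole current polytope, impose $\sigma^i=\sigma^j$ and $\ell_i(\sigma^k)=\ell_j(\sigma^k)$ for all $k$.

If some system has full supports and $d_{ij}>0$ for all $i\neq j$, then $P^*=P$. Let $\mathcal E^*$ be the projection of $P^*$ onto $(\sigma^0,v)$.

**Theorem 2.**

1. *The following are equivalent for a pair $(\sigma,v)$:*
   - *it lies in $\mathcal E_t$ for some $t>0$;*
   - *it lies in $\mathcal E_t$ for all large $t$, and $n+1$ experiments suffice to generate it;*
   - *there is a coherent system with targets $v$ and $\sigma^0=\sigma$.*
2. *The closure of $\bigcup_t\mathcal E_t$ is the polytope $\mathcal E^*$. For rational data, linear constraints defining $P^*$ can be computed in time polynomial in the size of the payoff table, prior and $\alpha$.*
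3. *The Hausdorff distance between $\mathcal E_t$ and $\mathcal E^*$ is $O((\log t)/t)$. There is a game in which it is of exactly this order.*

Necessity comes from an identity. If $\sigma^i$ is $i$'s effective experiment and $v$ is the vector of certainty equivalents, then $t\,d_{ij}$ is the relative entropy of $q^i$ with respect to $q^j$. It is nonnegative, and it is zero only if the two measures agree. Lemma 2 shows that for large $t$ there are no further restrictions.

**Corollary 2.** *Let $V^*$ be the value of the linear program $\max_{P^*}u_s(\sigma^0)$. For any fixed $\phi_s$, the supremum of the sender's payoff at level $t$ lies between $V^*-O((\log t)/t)$ and $V^*$.*

A sender whose aversion grows in step with the receivers' is also covered. Enter her as a receiver with a single action and maximize her coordinate of $v$.

## 6 A Folk Theorem

Call $S\subseteq\Omega\times A$ *admissible* if every $O_i$ contains an experiment with support exactly $S$. The support of a Bayes correlated equilibrium is admissible, and so is any union of admissible sets. Let $S^*$ be the largest admissible set, and define
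$$\underline v_i=\min\{u_i(\sigma):\sigma\in O_i,\ \operatorname{supp}\sigma\subseteq S^*\}.$$

These objects have familiar forms. Let $R=\prod_iR_i$ be the actions surviving iterated deletion of those that are not best replies to any belief about the state and the others' remaining actions. For generic payoffs $S^*=\Omega\times R$. Then $\underline v_i$ is $i$'s correlated minmax payoff when he is uninformed and the others observe the state and play in $R_{-i}$ (Appendix A.4).

An ambiguous experiment *with gifts* also specifies amounts $g_{i\theta}\ge0$. If $\theta$ is realized, $g_{i\theta}$ is added to $i$'s payoff after play, whatever the state, messages and actions. Call a profile *$t$-averse* if each $\phi_i'(z)e^{tz}$ is nonincreasing, that is, if each $\phi_i$ is at least as concave as $-e^{-tz}$. The shapes of the $\phi_i$ are otherwise unrestricted.

**Theorem 3.** *In any finite game, the following are equivalent for $\sigma\in\Sigma$.*

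1. *$\operatorname{supp}\sigma\subseteq S^*$, and $u_i(\sigma)\ge\underline v_i$ for every $i$.*
2. *For every $\varepsilon>0$ there is $t$ with the following property. For every $t$-averse profile, some obedient ambiguous experiment with gifts has an outcome within $\varepsilon$ of $\sigma$, expected gifts of at most $\varepsilon$ per receiver, and $|U_i-u_i(\sigma)|\le\varepsilon$ for every receiver.*
3. *For every $\varepsilon>0$, there are some profile and some obedient ambiguous experiment with gifts that has an outcome within $\varepsilon$ of $\sigma$ and expected gifts of at most $\varepsilon$ per receiver.*

The construction uses a rare experiment that holds $i$ near his minmax. Gifts to the others in that experiment keep them from worrying about it, much as rewards compensate the punishers in Fudenberg and Maskin (1986). If each punishment already falls hardest on its target, no gifts are needed.

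**Proposition 1.** *Suppose the experiments $\pi^i\in O_i$ are supported in $S^*$ and satisfy $u_i(\pi^i)<u_i(\pi^j)$ for all $j\ne i$. Let $\sigma$ have support $S^*$, with $u_i(\sigma)>u_i(\pi^i)$ for all $i$. Then, for some $t$, the outcome $\sigma$ is implementable exactly and without gifts for every $t$-averse profile.*

**Example 1 (Gifts cannot be dropped from Theorem 3).** Consider the symmetric two-player game with one state and these row payoffs.

| | $a$ | $b$ | $c$ |
|---|---|---|---|
| $a$ | −1 | −1 | 2 |
| $b$ | 0 | 1 | 1 |
| $c$ | −1 | 2 | 1 |

All profiles belong to $S^*$, and $\underline v_1=\underline v_2=0$. Full-support outcomes with payoffs $(\delta,\delta)$ exist for all small $\delta>0$. Yet for small $\delta$, no outcome giving both players at most $\delta$ is implementable without gifts, whatever their ambiguity attitudes.

## 7 Further Discussion

### 7.1 What if the receivers have private information?

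Suppose agents with finitely many types report to a designer, as in Myerson (1982). Treat each type as a receiver who evaluates the ambiguous mechanism after learning his type. Mechanisms form a product of simplices. Each type's payoff is linear in the mechanism and in his own mixed strategy. Let $O_i$ be the polytope of mechanisms in which type $i$ finds it optimal to participate, report truthfully and obey. Lemmas 1 and 2, Theorem 1 and part 1 of Theorem 2 use only these properties, so they continue to hold.

Consider the bilateral trade problem of Myerson and Satterthwaite (1983). The buyer's value $b$ and the seller's cost $c$ are independent, with finite supports in $[0,1]$. First-best gains are $W=\mathbb E(b-c)^+>0$. Each type has quasilinear utility and $\phi(z)=-e^{-tz}$. He may randomize over reports and over opting out, which yields zero.

**Corollary 3.** *For every $\varepsilon\in(0,W)$ and all large $t$, there is an ambiguous mechanism in which participation and truth-telling form an equilibrium, the budget balances ex post, and $\mathbb E\,U_b+\mathbb E\,U_c=W-\varepsilon$. Payments are bounded independently of $t$.*

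The corollary concerns the traders' certainty equivalents. Efficiency is therefore measured net of the ambiguity they bear.

### 7.2 How much must the sender know?

Exact implementation tailors $\mu$ to the $\phi_i$. Strict incentives remove the need for this. In Proposition 1, suppose each $\pi^i$ is interior to $O_i$ relative to the experiments supported in $S^*$. Put weight $\kappa<1/n$ on each $\pi^i$ and the rest on $\sigma$.

Let $\Delta>0$ be the smallest of the payoff gaps assumed in the proposition. Under any $t$-averse profile, $i$'s effective weight on $\pi^i$ is at least $1-e^{-t\Delta}/\kappa$. So this single ambiguous experiment is obedient for all $t$-averse profiles once $t$ is large.

The results have limits. They concern some equilibrium, not every equilibrium. The necessary conditions hold at all levels of aversion, but sufficiency requires aversion to be high enough. I do not give a closed form for $\mathcal E_t$ at a fixed moderate $t$, and I do not know the complexity of testing for an obedient ladder.

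### 7.3 Related Literature

Beauchêne, Li and Li (2019) introduced ambiguous persuasion, and Bose and Renou (2014) introduced ambiguous communication devices in mechanism design. Both rely on dynamically inconsistent updating. Cheng (2020) shows that a maxmin sender gains nothing against a consistent receiver. The use of a rare bad experiment to discipline one maxmin receiver appears in Appendix B of CKMR.

For games, Hanany, Klibanoff and Mukerji (2020) develop the equilibrium theory used here and show that ambiguity aversion can enlarge the set of equilibria. Lo (2009) and Riedel and Sass (2014) study games with maxmin players. Grant and Stauber (2022) also treat a version of their concept without delegation. With unrestricted heterogeneous priors, correlated equilibrium leads to rationalizability (Brandenburger and Dekel, 1987). Here the heterogeneity is generated by payoffs from a common $\mu$, and this is the source of the individual rationality and ladder conditions.

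Di Tillio, Kos and Messner (2017) and Guo (2019) study ambiguous mechanisms, and Wolitzky (2016) studies bilateral trade with maxmin agents. Formally, the smooth model resembles risk aversion toward one layer of randomization. Corollary 3 is therefore related to screening by exposure to risk (Matthews, 1983; Maskin and Riley, 1984). Ahn, Zhang and Zhang (2026) obtain almost full surplus extraction from a non-expected-utility buyer using multistage lotteries.

Several techniques are borrowed. Player-specific punishments come from Abreu (1988) and Fudenberg and Maskin (1986). The decomposition into tail averages is familiar from Kusuoka (2001). Rules (R1) and (R2) are a form of facial reduction (Borwein and Wolkowicz, 1981). The benchmark in Section 2 is a discrete analogue of the uniqueness of correlated equilibrium in Cournot games (Neyman, 1997).

## Appendix A. Proofs of Main Results

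### A.1 Proofs for Sections 2 and 3

**Correlated equilibria in the introductory example.** Put $x_i=a_i-3$ and $D=\sum_ix_i$. If $x_i\ne0$, moving one unit toward 3 changes $i$'s profit by $|x_i|-1+D\operatorname{sgn}x_i$. Let $G$ be the sum of these changes. In a correlated equilibrium, $\mathbb EG\le0$.

If $D=0$, then $G\ge0$. Suppose $D>0$, the other sign being symmetric, and let $s=\sum_i\operatorname{sgn}x_i\ge-1$. If $s\ge1$, then $G\ge D>0$. If $s\in\{-1,0\}$, exactly one $x_i$ is positive and $1-s$ are negative. The positive one is at least $D+1-s$, so $G\ge D-s+sD>0$. Hence $D=0$ almost surely. ∎

**Proof of Lemma 1.** For part 1, replace each $\sigma_\theta$ by the experiment that draws its messages, applies the equilibrium $\tau$, and recommends the resulting actions. Payoffs are unchanged for each $\theta$. Any deviation from obedience could be copied in the original game by composing it with $\tau_i$, so none is profitable.

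For part 2, fix obedience by the others. The function $\tau_i\mapsto\sum_\theta\mu_\theta\phi_i(u_i(\sigma_\theta,\tau_i))$ is concave. Its derivative at obedience in the direction of $\tau_i$ is a positive multiple of $u_i(e^i,\tau_i)-u_i(e^i)$. This is nonpositive for all $\tau_i$ exactly when $e^i\in O_i$.

Part 3 holds because $q^i_\theta/\mu_\theta$ is a positive, nonincreasing function of $u_i(\sigma_\theta)$. ∎

**Proof of Lemma 2.** Let $Y^j=\{y\in H:\|y-\sigma^j\|\le h\}$. Points of $H$ vanish off the common support and sum to one in each state. By the choice of $h$, therefore, $Y^j\subseteq\Sigma$.

For $(r,y)\in[1-h/2,1]^J\times\prod_jY^j$, put $b_{ij}=r_jw_{ij}(y^j)/w_{jj}(y^j)$ and define
$$\hat r_i=1-\sum_{j\ne i}b_{ij},\qquad\hat y^i=\sigma^i+\frac1{\hat r_i}\sum_{j\ne i}b_{ij}(\sigma^i-y^j).$$
By (1), $\sum_{j\ne i}b_{ij}\le h/2\le1/2$. So $\hat r_i\in[1-h/2,1]$, $\hat y^i\in H$ and $\|\hat y^i-\sigma^i\|\le h$. Brouwer's theorem gives a fixed point of $(r,y)\mapsto(\hat r,\hat y)$. At that point,
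$$r_i+\sum_{j\ne i}b_{ij}=1,\qquad r_iy^i+\sum_{j\ne i}b_{ij}y^j=\sigma^i .$$
Take $m_j=r_j/w_{jj}(y^j)$. ∎

### A.2 Proofs for Section 4

**Proof of Theorem 1. Only if.** Let $\mu$, with index set $\Theta$, implement $\sigma$. For nonempty $L\subseteq\Theta$, write $\sigma[L]=\sum_{\theta\in L}\mu_\theta\sigma_\theta/\mu(L)$. Let $\mathcal L_i$ be the family of nonempty sets $\{\theta:u_i(\sigma_\theta)\le c\}$, for $c\in\mathbb R$.

List the distinct members of $\bigcup_i\mathcal L_i$ in order of weakly decreasing $\mu$-weight, as $L_0=\Theta,L_1,\dots,L_m$. Then $\rho_k=\sigma[L_k]$ is a ladder for $\sigma$.

I claim that rung $k$ is a record for $i$ whenever $L_k\in\mathcal L_i$. Let $c=\max_{\theta\in L_k}u_i(\sigma_\theta)$ and $f_\theta=c-u_i(\sigma_\theta)$. Then $f\ge0$ on $L_k$ and $f<0$ off $L_k$. For $l<k$, the set $L_l$ differs from $L_k$ and weighs at least as much, so it contains a point outside $L_k$. Therefore
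$$c-u_i(\rho_l)=\frac{\sum_{L_l}\mu_\theta f_\theta}{\mu(L_l)}<\frac{\sum_{L_k}\mu_\theta f_\theta}{\mu(L_l)}\le\frac{\sum_{L_k}\mu_\theta f_\theta}{\mu(L_k)}=c-u_i(\rho_k),$$
which proves the claim.

Since $\phi_i'$ is positive and nonincreasing, we can write $\phi_i'(u_i(\sigma_\theta))=\sum_{L\in\mathcal L_i}b_L\mathbf 1_L(\theta)$ with all $b_L\ge0$ and $b_\Theta>0$. Thus $e^i$ is a convex combination of the $\sigma[L]$, $L\in\mathcal L_i$, with weights proportional to $b_L\mu(L)$. By Lemma 1, $e^i\in O_i$, so the ladder is obedient.

**If.** *Step 1: give each rung one owner.* Take an obedient ladder, and let $\lambda_{ik}$ be the weights in $i$'s mixture. Put $\eta_i=(n+1-i)\eta$ for a small $\eta>0$. Replace each rung $k\ge1$ by a block of experiments $(1-\eta_i)\rho_k+\eta_i\sigma$, one for each $i$ for whom $k$ is a record, in increasing order of $i$. Call $i$ the *owner* of his experiment.

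Each new rung is a record for its owner. Against rung 0 and earlier blocks, this holds by continuity. Earlier members of the same block put more weight on $\sigma$, and $u_i(\sigma)>u_i(\rho_k)$.

Receiver $i$'s original mixture is recovered with weights $\lambda_{ik}/(1-\eta_i)$ on his new rungs and weight $\beta_i=(\lambda_{i0}-\eta_i)/(1-\eta_i)>0$ on $\sigma$. Relabel the new ladder $\rho_0,\dots,\rho_m$, with owners $i(k)$ and weights $\lambda_k$. All rungs now have the support of $\sigma$, and
$$\beta_i+\sum_{k:\,i(k)=i}\lambda_k=1,\qquad\beta_i\sigma+\sum_{k:\,i(k)=i}\lambda_k\rho_k\in O_i. \tag{A.1}$$

*Step 2: construct $\mu$.* Let $L_0=\{0,\dots,m\}$, and for $k\ge1$ let $L_k=\{l:u_{i(k)}(\rho_l)\le u_{i(k)}(\rho_k)\}$. By the record property, $k=\min L_k$. For $\zeta>0$, let $\mu_l\propto\zeta^l$. Define $y_m,\dots,y_0$, in that order, by
$$y_k=\rho_k+\sum_{l\in L_k,\ l>k}\zeta^{\,l-k}(\rho_k-y_l).$$
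Then
$$\sum_{l\in L_k}\mu_ly_l=\mu(L_k)\,\rho_k\quad\text{for every }k. \tag{A.2}$$
Each $y_k$ is an affine combination of the rungs and tends to $\rho_k$ as $\zeta\to0$. So for small $\zeta$ it is an experiment. Let $\mu$ put weight $\mu_l$ on $y_l$. By (A.2) with $k=0$, its outcome is $\sigma$.

*Step 3: construct the attitudes.* Choose $\gamma\in(0,\varepsilon\min_i\beta_i)$ so that $2\gamma$ is below every nonzero difference $|u_i(\rho_k)-u_i(\rho_l)|$. Take $\zeta$ so small that $|u_i(y_l)-u_i(\rho_l)|<\gamma/2$ for all $i$ and $l$. Put $c_k=u_{i(k)}(\rho_k)+\gamma$. Then $u_{i(k)}(y_l)-c_k$ is below $-\gamma/2$ if $l\in L_k$, and above $\gamma/2$ otherwise.

Let $\psi$ be concave, nondecreasing and differentiable, with $\psi(z)=\min\{z,0\}$ for $|z|\ge\gamma/2$. Define
$$\phi_i(z)=\beta_iz+\sum_{k:\,i(k)=i}\frac{\lambda_k}{\mu(L_k)}\,\psi(z-c_k).$$
Then $\phi_i'(u_i(y_l))=\beta_i+\sum_{k:\,i(k)=i}\lambda_k\mathbf 1_{L_k}(l)/\mu(L_k)$. By (A.2), $e^i$ is the mixture in (A.1). Hence $\mu$ is obedient.

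Equation (A.2) also gives
$$\sum_l\mu_l\phi_i(u_i(y_l))=\beta_iu_i(\sigma)-\gamma(1-\beta_i).$$
Since $\phi_i(z)\le\beta_iz$, it follows that $U_i(\mu)\ge u_i(\sigma)-\gamma/\beta_i>u_i(\sigma)-\varepsilon$. Finally, $\mu_0\to1$ and $y_0\to\sigma$ as $\zeta\to0$, so $U_s(\mu)\to u_s(\sigma)$. ∎

**Proof of Corollary 1.** Part 1 follows from Theorem 1 and the inequality $U_s(\mu)\le u_s(\bar\sigma)$.

For part 2, let $\sigma''=\sigma+\eta(\sigma-\sigma')$, which is an experiment for small $\eta>0$. Consider the ladder $\sigma',\sigma'',\rho_1,\dots,\rho_m$. Its first two rungs are records for everyone, and $\sigma$ is a strict mixture of them. For small $\eta$, the old records among $\rho_1,\dots,\rho_m$ remain records. So this ladder is obedient. ∎

### A.3 Proofs for Section 5

**Proof of Theorem 2.** *Step 1: obedient $\mu$ yield coherent systems.* Let $v_i=U_i(\mu)$, $\sigma^i=e^i$, $\sigma^0=\bar\sigma$ and $q^0=\mu$. The definition of $U_i$ gives
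$$q^i_\theta=\mu_\theta\,e^{t\ell_i(\sigma_\theta)}\quad\text{for all }i\in N_0 .$$
Because the losses are affine,
$$\sum_\theta q^i_\theta\log\frac{q^i_\theta}{q^j_\theta}=t\,\big[\ell_i(\sigma^i)-\ell_j(\sigma^i)\big]=t\,d_{ij}. \tag{A.3}$$
By Gibbs' inequality, $d_{ij}\ge0$, with equality only if $q^i=q^j$. In that case $\sigma^i=\sigma^j$, and $\ell_i=\ell_j$ at every $\sigma_\theta$ and hence at every $\sigma^k$. Lemma 1 supplies $\sigma^i\in O_i$ and the common support.

*Step 2: coherent systems are attained.* Take a coherent system, and let $H$ be the affine hull of its experiments. By coherence, $d_{ij}=0$ if and only if $\sigma^i=\sigma^j$ and $\ell_i=\ell_j$ on $H$. This is an equivalence relation on $N_0$. Let $J\ni0$ contain one representative of each class.

Let $\delta>0$ be a lower bound on all positive entries of the $\sigma^i$ and all positive $d_{ij}$. Let $K\ge1$ be a Lipschitz constant for all the functions $\ell_i-\ell_j$ on $\Sigma$. It can be chosen independently of $v$. Put $h=\delta/(2K)$ and $w_{ij}(y)=e^{t\ell_i(y)}$.

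For distinct $i,j\in J$ and $\|y-\sigma^j\|\le h$, we have $\ell_j(y)-\ell_i(y)\ge\delta/2$. So (1) holds as soon as
$$e^{-t\delta/2}\le\frac{\delta}{4K(n+1)}. \tag{A.4}$$
Lemma 2 then gives $m_j$ and $y^j\in H$ with
$$\sum_jm_je^{t\ell_i(y^j)}=1,\qquad\sum_jm_je^{t\ell_i(y^j)}\,y^j=\sigma^i$$
for $i\in J$. Equivalent indices have the same loss on $H$ and the same experiment, so these equations hold for all $i\in N_0$.

For $i=0$, they say that the weights $m_j$ on the $y^j$ define an ambiguous experiment with outcome $\sigma^0$. For $i\in N$, they say that $U_i=v_i$ and $e^i=\sigma^i\in O_i$. Together with Step 1, this proves part 1.

*Step 3: the polytope.* A coherent system exists: set every $\sigma^i$ equal to one Bayes correlated equilibrium, and let $v$ be its payoff vector. By induction, every coherent system survives each use of (R1) or (R2).

A nonnegative affine function that vanishes at a relative interior point of $P^*$ vanishes on all of $P^*$. Since neither rule changes $P^*$, every relative interior point is coherent. Thus $P^*$ is the closure of the set of coherent systems, and part 1 implies that $\mathcal E^*$ is the closure of $\bigcup_t\mathcal E_t$.

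The rules add constraints at most $|\Omega||A|+(n+1)^2$ times. Each test is a linear program of polynomial size in the original data. This proves part 2.

*Step 4: the rate.* Fix $z^\circ$ in the relative interior of $P^*$. Let $c>0$ bound from below its positive experiment entries and its positive $d_{ij}$. Put $\delta=2(\log t)/t$, with $t$ so large that $\delta<c$ and (A.4) holds.

For any $z\in P^*$, the point $(1-\delta/c)z+(\delta/c)z^\circ$ is in the relative interior, so it is coherent. Any entry or $d_{ij}$ that is positive at this point is positive at $z^\circ$, and is therefore at least $\delta$ at this point. By Step 2, its projection lies in $\mathcal E_t$. It is within $O(\delta)$ of $z$, uniformly in $z$. Since $\mathcal E_t\subseteq\mathcal E^*$, the upper bound follows.

*Step 5: sharpness.* Take one receiver with $\alpha_1=1$, two equally likely states, and three actions with payoff vectors $(0,0)$, $(2,-4)$ and $(3,-9)$. The third action is optimal only when the first state has probability at least $5/6$, and it then yields at least 1. So an obedient experiment recommends it with probability no greater than that experiment's payoff.

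Each action is uniquely optimal at some interior belief, so a full-support obedient experiment exists. Its payoff is below the full-information payoff. Pair it with a full-support $\sigma^0$ close to optimal play under full information, and choose $v$ strictly between the two payoffs. This gives a system with strict inequalities, so $P^*=P$.

Let $\sigma^*$ recommend the third action surely in the first state and with probability $1/3$ in the second, and the first action otherwise. Its payoff is 0. Taking $\sigma^1$ to always recommend the first action shows that $(\sigma^*,0)\in\mathcal E^*$.

Suppose $(\sigma,v)\in\mathcal E_t$ is within a small $\delta$ of $(\sigma^*,0)$. Then $u_1(e^1)\le v\le\delta$. So the third action has probability at most $\delta$ under $e^1$, and at least $1/2$ under $\sigma$. By (A.3) and the data-processing inequality for relative entropy,
$$\tfrac12\log(1/\delta)-\log2\le t\,(u_1(\sigma)-v)\le Ct\delta$$
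for a constant $C$. Either $\delta>t^{-1/2}$, or $Ct\delta\ge\frac14\log t-\log2$. In both cases, for large $t$, $\delta$ is at least a positive constant times $(\log t)/t$. ∎

**Proof of Corollary 2.** The upper bound follows from $U_s(\mu)\le u_s(\bar\sigma)$. For the lower bound, apply Step 4 to a maximizer $z$. By Lemma 2, the resulting $\mu$ puts weight $1-O(\delta)$ on an experiment within $O(\delta)$ of the maximizing $\sigma^0$. Since $\phi_s'$ is bounded above and away from zero on the range of payoffs, $U_s(\mu)\ge V^*-O(\delta)$. ∎

### A.4 Proofs for Section 6

**The generic form of $S^*$ and $\underline v_i$.** Every action appearing in $S^*$ is a best reply to a belief on $S^*$. Hence $S^*\subseteq\Omega\times R$.

Conversely, suppose each $a_i\in R_i$ is the unique best reply to some belief on $\Omega\times R_{-i}$. The belief can then be taken to have full support on that set. Fix $i$, and recommend each $a_i\in R_i$ with small probability and with that conditional belief. With the remaining probability in each state, recommend some $a_{-i}\in R_{-i}$ together with $i$'s best reply to it in that state, which lies in $R_i$. This experiment is in $O_i$ and has support $\Omega\times R$.

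The hypothesis fails only on a null set of payoffs. Indeed, fix $a_i$ and a set of opposing profiles. The largest margin, over beliefs on states and those profiles, by which $a_i$ beats all other actions rises one for one when a constant is added to the payoffs of $a_i$. So it is zero only on a null set, and there are finitely many such choices.

Finally, an obedient receiver earns at least the payoff of his best constant action. Recommending that action is itself obedient for him. This gives the minmax formula. ∎

**Proof of Theorem 3.** Parts 1 and 2 of Lemma 1 hold with gifts, with $u_i(\sigma_\theta)+g_{i\theta}$ as the argument of $\phi_i'$. Statement 2 plainly implies statement 3.

*3 implies 1.* Take an obedient ambiguous experiment with gifts. Each $e^i\in O_i$ has the support of $\bar\sigma$, so that support is admissible. Moreover,
$$\underline v_i\le u_i(e^i)\le\sum_\theta q^i_\theta\,[u_i(\sigma_\theta)+g_{i\theta}]\le u_i(\bar\sigma)+\sum_\theta\mu_\theta g_{i\theta}.$$
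The last inequality holds because $q^i_\theta/\mu_\theta$ is nonincreasing in the bracketed payoff. Let $\varepsilon\to0$.

*1 implies 2.* Fix $\eta>0$. Choose $\sigma^0$ with support $S^*$ such that $\|\sigma^0-\sigma\|\le\eta$ and $|u_i(\sigma^0)-u_i(\sigma)|\le\eta$ for all $i$. Choose $\sigma^i\in O_i$ with support $S^*$ and $u_i(\sigma^i)\le\underline v_i+\eta$. This is possible by mixing a minimizer with a member of $O_i$ whose support is $S^*$.

Take $h\le\eta$ below all positive entries of these experiments, and so small that payoffs change by at most $\eta$ over distance $h$. Let $B$ bound the range of each receiver's payoffs. Set $v_i=u_i(\sigma)+3\eta$ and
$$g_{ii}=0,\qquad g_{i0}=6\eta,\qquad g_{ij}=B+4\eta\quad\text{for }j\in N\setminus\{i\}.$$
For $\|y-\sigma^j\|\le h$, the payoff $u_i(y)+g_{ij}$ is at most $v_i-\eta$ if $j=i$. It is at least $v_i+\eta$ if $j\ne i$.

Apply Lemma 2 with $J=N_0$, $w_{0j}\equiv1$, and
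$$w_{ij}(y)=\phi_i'(u_i(y)+g_{ij})/\phi_i'(v_i)\quad\text{for }i\in N .$$
For any $t$-averse profile, $w_{ij}(y)\le e^{-t\eta}w_{jj}(y)$ whenever $i\ne j$ and $\|y-\sigma^j\|\le h$. So (1) holds for all $t$ above a bound that does not depend on the profile. The resulting ambiguous experiment has outcome $\sigma^0$ and effective experiments $\sigma^i$, so it is obedient. Since $m_0\ge1-h/2$, each receiver's expected gift is at most $6\eta+\eta(B+4\eta)$.

By Jensen's inequality, $U_i$ is at most $u_i(\sigma^0)$ plus the expected gift. For a lower bound, put $z_j=u_i(y^j)+g_{ij}$. Lemma 2 gives $\sum_jm_j\phi_i'(z_j)=\phi_i'(v_i)$. Integrating the $t$-aversion condition gives $\phi_i(v_i)-\phi_i(z)\le\phi_i'(z)/t$ for $z<v_i$, and this is trivial for $z\ge v_i$. Hence
$$\sum_jm_j\phi_i(z_j)\ge\phi_i(v_i)-\phi_i'(v_i)/t\ge\phi_i(v_i-1/t),$$
where the last step uses concavity. So $U_i\ge v_i-1/t$. Choose $\eta$ small, and then $t$ large. ∎

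**Proof of Proposition 1.** Put $\sigma^0=\sigma$. Obtain $\sigma^i$ by mixing $\pi^i$ with a small amount of a member of $O_i$ whose support is $S^*$, preserving the strict inequalities. Choose $v_i$ strictly between $u_i(\sigma^i)$ and $\min_{j\in N_0\setminus\{i\}}u_i(\sigma^j)$.

For small $\eta$ and $h$, receiver $i$'s payoff is at most $v_i-\eta$ within distance $h$ of $\sigma^i$. It is at least $v_i+\eta$ within distance $h$ of every other $\sigma^j$. Apply Lemma 2 as in the previous proof, with all gifts equal to zero. ∎

**Proof of Example 1.** Each action is the unique best reply to a pure action, so $S^*$ contains all profiles. Playing $b$ earns the probability that the opponent does not play $a$. Hence $\underline v_1=0$, and the only member of $O_1$ that attains it is the point mass on $(b,a)$. Its payoffs are $(0,-1)$. Mixing the uniform distribution with $(a,a)$ gives the payoffs $(\delta,\delta)$.

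Suppose that, along a sequence $\delta\to0$, outcomes giving both players at most $\delta$ have obedient ladders. Player 1's obedient mixture gives him at most $\delta$, so it converges to the point mass on $(b,a)$. Some record in the mixture puts at least as much probability on $(b,a)$ as the mixture does. That record has payoffs near $(0,-1)$. Likewise, player 2 has a record with payoffs near $(-1,0)$. Whichever of the two comes later cannot be a record for its player. Theorem 1 gives the conclusion. ∎

### A.5 Proofs for Section 7

**Proof of Corollary 3.** By part 1 of Theorem 2, it suffices to construct a coherent system, with one receiver for each type and all $\alpha_i=1$.

Fix any trade probabilities $x(b,c)$, and any interim payoffs whose expectations add up to the expected surplus. A budget-balanced payment rule delivers those payoffs under truthful reporting. Indeed, the required interim payments $T_B(b)$ and $T_S(c)$ have a common mean $T$. By independence, having the buyer pay the seller $T_B(b)+T_S(c)-T$ works. So it is enough to specify trade probabilities and interim payoffs.

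*Targets.* For small $\beta\in(0,1/4)$, let $v_b=k+\beta b$ and $v_c=k-\beta c$, where $k$ is chosen so that $\mathbb Ev_b+\mathbb Ev_c=W-\varepsilon$. Every target equals $(W-\varepsilon)/2+O(\beta)$, and so is positive. Let $\sigma^0$ have trade probabilities in $(0,1)$ and surplus above $W-\varepsilon$, divided so that every type gets strictly more than his target.

*The mechanism for buyer type $b$.* Let $\xi(b')=\beta/2$ for $b'\le b$, and $\xi(b')=2\beta$ for $b'>b$. After reports $(b',c')$, trade occurs with probability $\xi(b')$. The one exception is the pair $(b_{\max},c_{\min})$, which trades with probability $1/2$. Expected surplus is $\Gamma+O(\beta)$, where
$$\Gamma=\tfrac12\Pr(b_{\max})\Pr(c_{\min})\,(b_{\max}-c_{\min})>0 .$$
Give buyer type $b'$ the interim payoff $(b'-b)\xi(b')$. Give all seller types the same payoff, which is then $\Gamma+O(\beta)$.

Let $\bar x(b')$ be the interim probability of trade. Type $b$ gets $(b'-b)(\xi(b')-\bar x(b'))$ from reporting $b'$. This is zero for $b'\le b$ and nonpositive for $b'>b$. Opting out also gives zero. So the mechanism lies in $O_b$.

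Type $b$ loses $v_b>0$. Any other buyer type loses
$$v_b+(b'-b)(\beta-\xi(b'))<v_b .$$
Any seller type loses $v_b-\Gamma+O(\beta)$, which is less than $v_b$ for small $\beta$.

*The mechanism for seller type $c$.* Proceed symmetrically. Use $\xi(c')=\beta/2$ for $c'\ge c$ and $\xi(c')=2\beta$ for $c'<c$, with the same exceptional pair. Give seller type $c'$ the payoff $(c-c')\xi(c')$, and divide the rest equally among buyer types.

Finally, take $M$ larger than the absolute value of every payment above. Realize each payment as the mean of a lottery on $\{-M,M\}$, independent of trade. All the mechanisms then have full support on $\{0,1\}\times\{-M,M\}$ at every pair of reports, and $d_{ij}>0$ for all $i\ne j$. The system is therefore coherent, and $M$ does not depend on $t$. ∎
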